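\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bo}{\overline{\omega}}

\begin{document}

\title[Real or Salem multiplication]{Real or Salem multiplication on
non-projective K3 surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer-Fluckiger, van Geemen and Sch\"utt proved that the Hodge endomorphisms
of a K3 surface of algebraic dimension zero form a totally real field or a
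Salem field, and they restricted the dimension of the transcendental
cohomology over this field. We give a short proof of their theorem, including
the hyperk\"ahler case. It uses only the eigenvalues of self-adjoint and
skew-adjoint operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface or a hyperk\"ahler manifold, with
transcendental lattice $T_X$, and let $A_X$ be the algebra of endomorphisms of
the rational Hodge structure $T_{X,\QQ}$. For projective K3 surfaces, Zarhin
\cite{Z} showed that $A_X$ is a totally real field or a CM field, and van
Geemen \cite[Lemma 3.2]{G} showed that in the first case $T_{X,\QQ}$ has
dimension at least three over $A_X$.

If $X$ is a K3 surface of algebraic dimension $a(X)=0$, the form on $T_X$ has
three positive directions, so it is no longer a polarization. Bayer-Fluckiger,
van Geemen and Sch\"utt \cite{BGS} call such a Hodge structure
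\emph{pseudo-polarized} (see Definition \ref{def:pp}). They found that the
place of the CM fields is then taken by the following fields.

\begin{defn}\label{def:salem}
A \emph{Salem field} is a number field of degree at least $4$ with exactly two
real embeddings, which admits an involution whose fixed field is totally real.
\end{defn}

The purpose of this note is to give a simpler proof of their classification.

\begin{theo}[{\cite[Theorem 1.2]{BGS}}]\label{main}
Suppose that $X$ is a K3 surface with $a(X)=0$, or any hyperk\"ahler manifold
for which $T_{X,\QQ}$ is pseudo-polarized. Then $E=A_X$ is a number field, and
taking adjoints defines an involution of $E$. With $m=\dim_E T_{X,\QQ}$, one
of the following holds:
\begin{enumerate}
\item the involution is trivial, $E$ is totally real, and $m\geq 3$;
\item the involution is non-trivial, $E$ is a Salem field, and $m=1$.
\end{enumerate}
\end{theo}

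The only earlier proof we know is that of \cite{BGS}. It writes the form on
$T_{X,\RR}$ as the transfer of a hermitian form over $E\otimes\RR$, computes
the signatures attached to the five indecomposable real \'etale algebras with
involution, and determines which of these algebras can occur
\cite[\S\S 3, 6, 8]{BGS}. The case $m=2$ is then excluded by computing the
commutant of a complex orthogonal group, along the lines of
\cite[Lemma 3.2]{G}.

We keep from \cite{BGS} the basic fact that the real $(1,1)$-part has exactly
one positive direction. We use it on one endomorphism at a time, and need no
transfers, \'etale algebras or algebraic groups. There are three steps.
\begin{itemize}
\item A self-adjoint element of $E$ has no simple eigenvalue, and this forces
all its eigenvalues to be real.
\item A non-zero skew-adjoint element of $E$ has exactly two real eigenvalues,
both simple. This gives the Salem property and $m=1$ at once.
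\item If the involution were trivial and $m=2$, the determinant on $E^2$ would
define a non-zero skew-adjoint element of $E$.
\end{itemize}

These steps have classical models. To treat the self-adjoint elements first is
the plan of Huybrechts' elementary proof of Zarhin's theorem (\cite{H1},
\cite[Chapter 3]{H2}), although the positivity used there is not available
here. The first step rests on the well-known fact that a self-adjoint operator
on a Lorentzian space has at most one pair of non-real eigenvalues, counted
with multiplicity. The second is an infinitesimal form of the argument by
which McMullen \cite{Mc} and Oguiso \cite[Theorem 3.4]{O} obtain Salem
polynomials from automorphisms. The operator in the third is the usual
generator of the discriminant algebra of a binary quadratic form. Everything
needed from these arguments is proved below. We do not discuss the converse
question of which fields occur, for which see \cite{BGS}.

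\subsection*{Organization of the paper}

Section \ref{s:hodge} contains the standard preliminaries. The three steps are
carried out in Section \ref{s:fields}, which ends with the proof of Theorem
\ref{main}. Section \ref{s:salem}, which is not needed for that proof, recalls
why a Salem field is generated by a Salem number.

\section{Hodge structures of K3 type}\label{s:hodge}

\subsection{Pseudo-polarized Hodge structures}

The following is equivalent to \cite[Definition 2.5]{BGS}.

\begin{defn}\label{def:pp}
A \emph{pseudo-polarized Hodge structure} is a $\QQ$-vector space $T$ of
dimension $r$, with a symmetric bilinear form of signature $(3,r-3)$ and a
decomposition of $T_\CC$ into
\[
T^{2,0}=\CC\omega,\qquad T^{1,1}=\{\omega,\bo\}^\perp,\qquad T^{0,2}=\CC\bo,
\]
where $(\omega,\omega)=0$ and $(\omega,\bo)>0$. It is \emph{simple} if no
non-zero element of $T$ is orthogonal to $\omega$.
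\end{defn}

The real and imaginary parts of $\omega$ span a positive definite plane
$P\subset T_\RR$. Its orthogonal complement $L=T^{1,1}\cap T_\RR$ has
signature $(1,r-3)$. Thus $L$ contains vectors of positive square, and
\begin{equation}\label{lorentz}
\text{if $v\in L$ and $(v,v)>0$, then $L\cap v^\perp$ is negative definite.}
\end{equation}

\subsection{The transcendental lattice}

Let $X$ be a hyperk\"ahler manifold, possibly a K3 surface. The
Beauville--Bogomolov--Fujiki form on $H^2(X,\ZZ)$, which for a K3 surface is
the intersection form, has signature $(3,b_2-3)$. A generator $\omega$ of
$H^{2,0}(X)$ satisfies $(\omega,\omega)=0$, $(\omega,\bo)>0$ and
$H^{1,1}(X)=\{\omega,\bo\}^\perp$. Moreover
\[
\NS(X)=H^2(X,\ZZ)\cap\omega^\perp,\qquad T_X=\NS(X)^\perp .
\]
For these standard facts, see for instance \cite[\S 2]{O}.

\begin{lemma}\label{geometry}
For $X$ as in Theorem \ref{main}, the Hodge structure $T_{X,\QQ}$ is
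pseudo-polarized and simple.
\end{lemma}

\begin{proof}
Let $X$ be a K3 surface with $a(X)=0$. If $M$ is a non-trivial line bundle
with $(M,M)\geq 0$, then $h^0(M)+h^0(M^{-1})\geq 2$ by Riemann--Roch. Only one
of $M$ and $M^{-1}$ can have non-zero sections, so one of them has two
independent sections. Their quotient is a non-constant meromorphic function,
which is impossible. Hence $\NS(X)$ is negative definite, and $T_{X,\QQ}$ is
pseudo-polarized. In the remaining cases this holds by assumption.

An element of $T_{X,\QQ}$ orthogonal to $\omega$ lies in $\NS(X)_\QQ$. It is
therefore orthogonal to $T_{X,\QQ}$, and so it is zero.
\end{proof}

\subsection{The adjoint involution}

From now on $T$ is a simple pseudo-polarized Hodge structure, and $E$ is the
algebra of all $f\in\End_\QQ(T)$ which preserve each $T^{p,q}$. Such an $f$
preserves $P$ and $L$. We define $\delta\colon E\to\CC$ by
$f\omega=\delta(f)\omega$, and the adjoint $f'$ of any $f\in\End_\QQ(T)$ by
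$(fx,y)=(x,f'y)$. The next lemma is well known; compare \cite{Z} and
\cite[Proposition 2.6]{BGS}.

\begin{lemma}\label{field}
The algebra $E$ is a number field. If $f\in E$, then $f'\in E$ and
$\delta(f')=\overline{\delta(f)}$.
\end{lemma}

\begin{proof}
If $\delta(f)=0$, then $(f'x,\omega)=(x,f\omega)=0$ for all $x\in T$, so
$f'=0$ by simplicity, and $f=0$. Thus $\delta$ identifies $E$ with a
finite-dimensional $\QQ$-subalgebra of $\CC$, that is, with a number field.

The three spaces $T^{p,q}$ are pairwise orthogonal for the non-degenerate
hermitian form $(x,\overline y)$, and $f'$ is also the adjoint of $f$ for this
form. Since $f$ is block diagonal, so is $f'$, and on the line $\CC\omega$ the
two maps act by conjugate scalars.
\end{proof}

Put $m=\dim_E T$. As $T\cong E^m$, the characteristic polynomial of $f\in E$
on $T$ is
\begin{equation}\label{charpoly}
\prod_{\sigma\colon E\hookrightarrow\CC}\bigl(t-\sigma(f)\bigr)^m ,
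\end{equation}
which is a power of the minimal polynomial of $f$. The latter is irreducible
over $\QQ$. Hence \emph{$f$ is diagonalizable over $\CC$, and all its
eigenspaces have the same dimension}.

\section{The endomorphism field}\label{s:fields}

Let $E_0=\{f\in E: f'=f\}$ be the fixed field of the involution. For $f\in E_0$
the number $\delta(f)$ is real by Lemma \ref{field}, so $f$ acts on the whole
plane $P$ as the scalar $\delta(f)$.

\begin{prop}\label{selfadjoint}
The field $E_0$ is totally real.
\end{prop}

\begin{proof}
By \eqref{charpoly} it suffices to show that every eigenvalue
$\lambda\neq\delta(f)$ of an element $f\in E_0$ is real. The eigenspace of
$\delta(f)$ contains $P$, so every eigenspace of $f$ has dimension at least
two. The eigenspace of $\lambda$ lies in $T^{1,1}=L_\CC$. Choose $v\in L$ with
$(v,v)>0$. Then there is an eigenvector $z\neq0$ for $\lambda$ with $(z,v)=0$,
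and \eqref{lorentz}, applied to its real and imaginary parts, gives
$(z,\overline z)<0$. Now
\[
\lambda\,(z,\overline z)=(fz,\overline z)=(z,f\overline z)
=\overline\lambda\,(z,\overline z)
\]
shows that $\lambda$ is real.
\end{proof}

\begin{prop}\label{skew}
If $E\neq E_0$, then $E$ is a Salem field and $m=1$.
\end{prop}

\begin{proof}
Choose $f\in E\setminus E_0$ and put $j=f-f'$. Then $j$ is invertible,
$j'=-j$, and $E=E_0(j)$. In particular $(jx,x)=0$ for all $x$.

As $j^2\in E_0$, Proposition \ref{selfadjoint} shows that $L$ is the
orthogonal sum of real eigenspaces of $j^2$. One of them must contain a vector
$v$ with $(v,v)>0$; say $j^2v=cv$. The vector $jv\in L$ is non-zero and
orthogonal to $v$, so \eqref{lorentz} gives
\[
0>(jv,jv)=-c\,(v,v).
\]
Hence $c>0$, and $j$ has the eigenvalues $\pm\sqrt c$ on the non-degenerate
plane $H=\RR v\oplus\RR jv$. With $N=L\cap H^\perp$ we obtain a $j$-stable
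decomposition
\[
T_\RR=P\oplus H\oplus N,
\]
in which $P$ is positive definite and $N$ is negative definite by
\eqref{lorentz}. On these two spaces $j$ has no real eigenvalue: if
$jx=\lambda x$ with $x\neq0$ in $P$ or $N$, then $\lambda(x,x)=(jx,x)=0$,
whereas $j$ is invertible.

So the characteristic polynomial of $j$ has exactly two real roots, and they
are simple. By \eqref{charpoly}, $m=1$ and $\sigma(j)$ is real for exactly two
embeddings $\sigma$. Since $E=E_0(j)$ and $E_0$ is totally real, these are
precisely the real embeddings of $E$. Finally,
$[E:\QQ]=\dim T\geq\dim(P\oplus H)=4$.
\end{proof}

\begin{prop}\label{three}
If $E=E_0$, then $m\geq3$.
\end{prop}

\begin{proof}
Write $E=\QQ(f)$. By \eqref{charpoly}, the kernel of $f-\delta(f)$ on $T_\RR$
has dimension $m$. It contains $P$, so $m\geq2$. Suppose that $m=2$, so that
this kernel is $P$. Identify $T$ with $E^2$, and define $j\in\End_\QQ(T)$ by
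\[
(jx,y)=\Tr_{E/\QQ}\det(x,y)\qquad(x,y\in T).
\]
The right-hand side is a non-zero alternating form, so $j\neq 0$ and $j'=-j$.
As $\det(fx,y)=\det(x,fy)$ and $f'=f$, we have
\[
(jfx,y)=(jx,fy)=(fjx,y).
\]
Thus $j$ commutes with $f$, and so it preserves $P$. Being skew-adjoint, it
also preserves $L=P^\perp$. Moreover, $j\omega$ lies in
$P_\CC=\CC\omega\oplus\CC\bo$ and is orthogonal to $\omega$. Hence
$j\omega\in\CC\omega$, and by conjugation $j\bo\in\CC\bo$. Therefore $j\in E$
and $j'\neq j$, contrary to $E=E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{geometry} we may take $T=T_{X,\QQ}$, and by Lemma \ref{field}
the algebra $E=A_X$ is a number field stable under adjoints. If the involution
is trivial, Propositions \ref{selfadjoint} and \ref{three} give (1). Otherwise
Proposition \ref{skew} gives (2).
\end{proof}

\begin{remark}
The same steps recover the projective statements quoted in the introduction.
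There $L$ is negative definite. In Proposition \ref{selfadjoint} any
eigenvector $z$ for $\lambda$ will then do. In Proposition \ref{skew} the
plane $H$ is absent, so $j$ has no real eigenvalue and $E$ is a CM field.
Proposition \ref{three} is unchanged.
\end{remark}

\section{Salem fields and Salem numbers}\label{s:salem}

A \emph{Salem number} is an algebraic integer $\lambda>1$ of degree at least
$4$ whose other conjugates are $\lambda^{-1}$ and numbers of absolute value
one. The following statement explains the name of the fields in Theorem
\ref{main}\,(2). It is part of \cite[Proposition 5.4]{BGS}, and we include for
completeness a version of the proof given there, which is due to Smyth.

\begin{prop}
Every Salem field is generated by a Salem number.
\end{prop}

\begin{proof}
Let $E$ be a Salem field of degree $2d$, with involution $u\mapsto u'$ and
totally real fixed field $E_0$. By Dirichlet's theorem the unit groups of $E$
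and $E_0$ have ranks $d$ and $d-1$. So there is a unit $u$ of infinite order
with $uu'=1$. A non-real embedding $\sigma$ satisfies
$\sigma(u')=\overline{\sigma(u)}$, because $\sigma(E_0)\subset\RR$; hence
$|\sigma(u)|=1$. The two real embeddings are exchanged by the involution, so
they send $u$ to $\lambda$ and $\lambda^{-1}$ for some $\lambda\in\RR$. As $u$
is not a root of unity, Kronecker's theorem gives $|\lambda|\neq1$. Replacing
$u$ by $u^{\pm2}$, we may assume that $\lambda>1$. Only one embedding sends
$u$ to $\lambda$, so $E=\QQ(u)$, and $\lambda$ is a Salem number.
\end{proof}

\end{document}
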